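\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The $\alpha$-Ford tree and group elimination]{The $\alpha$-Ford tree with a weighted root and Aldous's group elimination conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
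A null model of rooted binary phylogenies satisfies group elimination if learning that some species form a clade does not change the law of the tree on the other species. Aldous conjectured in 1996 that the uniform tree, the Yule tree and the comb are the only exchangeable models with this property. We show that there is a continuum of further such models, all of full support, and that the three classical ones lie on a curve of them. The new models arise from the $\alpha$-Ford growth rule by giving the root edge an arbitrary weight; group elimination then holds if and only if $\alpha\in\{0,\frac12,1\}$. We also prove that the conjecture is true for Markov branching models. Finally, for positive root weight, none of the new models, nor the uniform one, admits an absolutely continuous modification with group elimination.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}\label{S:intro}

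A \emph{rooted $N$-cladogram} is a tree with $N$ leaves labelled by $[N]:=\{1,\dots,N\}$, one further vertex $\rho$ of degree one, called the root, and all other vertices of degree three. The edge at $\rho$ is the \emph{root edge}. For $N\ge2$, the $N$ edges at the labelled leaves are \emph{external} and the remaining $N-2$ edges are \emph{internal}. The set of leaves which an edge separates from $\rho$ is a \emph{clade}, or group. We write $\Ft|_S$ for the rooted cladogram spanned in $\Ft$ by $\rho$ and a set $S$ of leaves.

To test hypotheses on observed phylogenies one needs a null model, that is, a random rooted $N$-cladogram $T_N$ for each $N$. Aldous \cite{Aldous1996} proposed two axioms for such a model. The names of the species should not matter, and discarding a whole group of related species should leave a tree which follows the same model.

\begin{definition}[Elimination family]\label{D:elim}
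We call $(T_N)_{N\ge1}$ an \emph{elimination family} if the following hold.
\begin{itemize}
\item \emph{Exchangeability:} the law of $T_N$ is invariant under permutations of $[N]$.
\item \emph{Group elimination:} for $1\le k<N$ and $S=\{k+1,\dots,N\}$, conditionally on $S$ being a clade of $T_N$, the tree $T_N|_{[k]}$ has the law of $T_k$.
\end{itemize}
We speak of \emph{strong} group elimination if this remains true when we also condition on $T_N|_S$. Conditioning events of probability zero are disregarded.
\end{definition}

The case $k=N-1$ of group elimination is \emph{sampling consistency}. Aldous observed that the uniform (branching) tree, the Yule (coalescent) tree and the randomly labelled comb are elimination families, and conjectured that there are no others. See \cite{Steel2016,ZhuThanWu2015} for the role of this property in mathematical phylogenetics.

The usual parametric null models keep only sampling consistency. These are Aldous's beta-splitting model \cite{Aldous1996} and the $\alpha$-Ford model \cite{Ford2005}, which passes through the three classical trees at $\alpha=0,\frac12,1$. Nussbaumer and Winter \cite{NussbaumerWinter} studied the $\alpha$-Ford model as a random algebraic measure tree. Extending \cite{LoehrMytnikWinter}, they constructed the diffusion limit of the chain which removes a random leaf and reinserts it by Ford's rule. In this paper we remove entire clades instead of single leaves, and we add one parameter to the rule.

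Fix $\alpha\in[0,1]$ and $\theta\ge0$. For $N\le3$ there is only one exchangeable law. For $N\ge3$, the \emph{$\alpha$-Ford tree with root weight $\theta$}, denoted $T_N^{\alpha,\theta}$, is obtained as follows.
\begin{enumerate}
\item Begin with the unlabelled rooted binary tree with three leaves.
\item Give weight $1-\alpha$ to every external edge, weight $\alpha$ to every internal edge and weight $\theta$ to the root edge.
\item Select an edge with probability proportional to its weight, subdivide it, and attach a new leaf to the new vertex.
\item Repeat (2) and (3) until there are $N$ leaves, and label these uniformly at random.
\end{enumerate}
The choice $\theta=\alpha$ gives Ford's rooted model. Thus $(\alpha,\theta)=(0,0)$ is the Yule tree and $(\frac12,\frac12)$ is the uniform tree, while $\alpha=1$ gives the comb for every $\theta$. The choice $\theta=1-\alpha$ gives the unrooted growth process of \cite{NussbaumerWinter}, rooted at one of its two initial leaves. The model differs from the $(\alpha,\theta)$-model of Pitman and Winkel \cite{PitmanWinkel2009}, in which the second parameter acts inside every subtree, next to its first leaf.

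Our first main result is the following.

\begin{theorem}[Group elimination in the Ford models]\label{T:ford}
Let $\alpha\in[0,1]$ and $\theta\ge0$. The family $(T_N^{\alpha,\theta})_{N\ge1}$ is sampling consistent. It is an elimination family if and only if $\alpha\in\{0,\frac12,1\}$, and in that case it satisfies strong group elimination.
\end{theorem}

There is no condition on $\theta$. So Aldous's conjecture fails, and it still fails if one asks for full support and for strong group elimination.

\begin{corollary}[A continuum of elimination families]\label{C:continuum}
The elimination families $(T_N^{\alpha,\theta})_{N\ge1}$ with $\alpha\in\{0,\frac12\}$ and $\theta\in[0,\infty)$ have the following properties.
\begin{enumerate}
\item[(i)] They are pairwise distinct, and each of them gives positive probability to every rooted cladogram.
\item[(ii)] The tree $T_4^{\alpha,\theta}$ is balanced with probability $\frac{1-\alpha}{3-2\alpha+\theta}$. Every value in $(0,\frac13]$ occurs.
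\item[(iii)] For each $N$, the law of $T_N^{\alpha,\theta}$ is continuous in $\theta$ and converges to that of the comb as $\theta\to\infty$.
\end{enumerate}
In particular, a continuous curve of elimination families leads from the Yule tree through the comb to the uniform tree.
\end{corollary}

Next we show that the conjecture is correct in the class from which the classical examples and the usual parametric models are taken. An exchangeable family is \emph{Markov branching} \cite{Aldous1996,HMPW2008} if there are numbers $q(i,j)=q(j,i)$ such that
\begin{equation}\label{e:MB}
 \PP(T_{i+j}=\Ft)=q(i,j)\,\PP(T_i=\Ft_1)\,\PP(T_j=\Ft_2)
\end{equation}
whenever the first branch point of $\Ft$ splits it into subtrees $\Ft_1$ and $\Ft_2$ with $i$ and $j$ leaves (relabelled in increasing order).

\begin{theorem}[Markov branching models]\label{T:MB}
The only Markov branching elimination families are the uniform tree, the Yule tree and the comb. It suffices to assume group elimination for groups of one and of two leaves.
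\end{theorem}

Our last result explains why further examples cannot be obtained by reweighting those above. A sampling consistent family can be coupled so that $T_{N+1}|_{[N]}=T_N$ for all $N$. By the \emph{law of the family} we mean the law of this sequence.

\begin{theorem}[Uniqueness within the measure class]\label{T:rigid}
Let $\alpha\in\{0,\frac12\}$ and $\theta>0$. If the law of an elimination family is absolutely continuous with respect to the law of $(T_N^{\alpha,\theta})_{N\ge1}$, then the two laws are equal.
\end{theorem}

We do not determine all elimination families. Theorems~\ref{T:ford}--\ref{T:rigid} answer Aldous's question and classify three natural subclasses; the general classification remains open.

The proof of Theorem~\ref{T:ford} commutes the insertion of a leaf with the removal of a clade. When the clade is a single leaf, this is the commutation relation from the theory of up-down chains, see Fulman \cite{Fulman2009} and F\'eray and Rivera-Lopez \cite{FerayRiveraLopez}; sampling consistency for $\theta=\alpha$ is due to Ford \cite{Ford2005}. For larger clades the commutator contains an additional operator, which contracts the clade to a leaf. It has coefficient zero if $\alpha=0$, and it preserves the model if $\alpha=\frac12$. The weight of the root edge does not enter this additional term.

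\smallskip
\noindent{\bf Outline. }
In Section~\ref{S:space} we express group elimination through linear operators on tree shapes. In Section~\ref{S:static} we do the same for the growth rule and compute the laws of the small trees. Section~\ref{S:commute} contains the commutation relations and the proofs of Theorem~\ref{T:ford} and Corollary~\ref{C:continuum}. We prove Theorem~\ref{T:MB} in Section~\ref{S:MB}, and Theorem~\ref{T:rigid} in Section~\ref{S:root} by studying the tree near its root.

\section{The state space: shapes of rooted cladograms}\label{S:space}

The \emph{shape} of a rooted cladogram is obtained by forgetting the leaf labels. Let $\FS_n$ be the set of shapes with $n$ leaves, and let $V_n$ be the real vector space with basis $\FS_n$. We write $\langle v,\Ft\rangle$ for the coefficient of $\Ft$ in $v$. An exchangeable law is determined by the law of its shape, which we regard as an element $p_n\in V_n$.

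We write $\bullet$ for the shape with one leaf, $[\Fs,\Ft]$ for the shape whose first branch point carries $\Fs$ and $\Ft$, and $\Fc:=[\bullet,\bullet]$ for the cherry. We will often use that
\begin{equation}\label{e:small}
 \dim V_n=1\qquad\text{for }n\le3.
\end{equation}

Let $S$ be a clade of $\Ft$ which does not contain all leaves. Its \emph{stem} is the edge which defines it, and its \emph{subtree} consists of the stem and all edges that the stem separates from $\rho$. We denote by $\Ft\setminus S$ the shape spanned by $\rho$ and the leaves outside $S$, and by $\Ft/S$ the shape in which $S$ is replaced by a single leaf.

\begin{definition}[Removal and contraction]
For $\Fs\in\FS_j$ and $n>j$ define linear maps $D_\Fs\colon V_n\to V_{n-j}$ and $C_\Fs\colon V_n\to V_{n-j+1}$ by
\[
 D_\Fs\Ft:=\sum_S \Ft\setminus S,\qquad C_\Fs\Ft:=\sum_S\Ft/S,
\]
where both sums run over the clades $S$ of $\Ft$ with shape $\Fs$. We extend $D_\Fs$ and $C_\Fs$ linearly in the index $\Fs$.
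\end{definition}

Note that $C_\bullet=n\,\Id$ on $V_n$.

\begin{lemma}[Criterion for group elimination]\label{L:criterion}
Let $(T_N)_{N\ge1}$ be exchangeable with shape laws $(p_N)_{N\ge1}$.
\begin{enumerate}
\item[(i)] Group elimination holds for groups of size $j$ if and only if $\sum_{\Fs\in\FS_j}D_\Fs p_{k+j}\in\R p_k$ for all $k\ge1$.
\item[(ii)] Strong group elimination holds if and only if $D_\Fs p_{k+j}\in\R p_k$ for all $j,k\ge1$ and $\Fs\in\FS_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=k+j$ and $S=\{k+1,\dots,N\}$. By exchangeability,
\[
 \langle D_\Fs p_N,\Ft\rangle=\binom Nj\,\PP\big(S\text{ is a clade},\ T_N|_S\text{ has shape }\Fs,\ T_N|_{[k]}\text{ has shape }\Ft\big).
\]
The event on the right is invariant under permutations of $S$ and under permutations of $[k]$. Given this event, the two restrictions are therefore independent uniform labellings of $\Fs$ and $\Ft$. Both claims follow.
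\end{proof}

\section{Static tree models}\label{S:static}

For an edge $e$ of $\Ft$ let $\Ft^e$ be the shape obtained by inserting a leaf into $e$. Define $G,L,A\colon V_n\to V_{n+1}$ by
\[
 G\Ft:=\sum_{e}\Ft^e,\qquad L\Ft:=\sum_{e\text{ external}}\Ft^e,\qquad A\Ft:=[\Ft,\bullet].
\]
Thus $A$ inserts a leaf into the root edge. The only edge of $\bullet$ counts both as external and as root edge, so $G\bullet=L\bullet=A\bullet=\Fc$. The \emph{growth operator} is
\begin{equation}\label{e:U}
 U:=\alpha G+(1-2\alpha)L+(\theta-\alpha)A.
\end{equation}
For $n\ge2$ it gives external, internal and root edges the weights $1-\alpha$, $\alpha$ and $\theta$. The total weight is
\[
 Z_n:=n-2\alpha+\theta,
\]
which is positive for $n\ge3$. Let $p_n$ be the shape law of $T_n^{\alpha,\theta}$. By construction and by \eqref{e:small},
\begin{equation}\label{e:growth}
 Z_np_{n+1}=Up_n\quad(n\ge3),\qquad Up_n\in\R p_{n+1}\quad(n\ge1).
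\end{equation}

We need $p_4$ and $p_5$ explicitly. Let $\mathfrak k_n$ be the comb with $n$ leaves and $\mathfrak b:=[\Fc,\Fc]$ the balanced shape with four leaves. Put
\[
 \beta:=1-\alpha,\qquad x:=2-\alpha+\theta,\qquad y:=6-3\alpha+\theta.
\]
Going through the edges one finds
\begin{align*}
 U\mathfrak k_3&=x\,\mathfrak k_4+\beta\,\mathfrak b,\\
 U\mathfrak k_4&=(2+\theta)\,\mathfrak k_5+\beta\,[\mathfrak b,\bullet]+\beta\,[\mathfrak k_3,\Fc],\\
 U\mathfrak b&=\theta\,[\mathfrak b,\bullet]+(4-2\alpha)\,[\mathfrak k_3,\Fc].
\end{align*}
Hence
\begin{align}
 Z_3\,p_4&=x\,\mathfrak k_4+\beta\,\mathfrak b,\label{e:p4}\\
 Z_3Z_4\,p_5&=x(2+\theta)\,\mathfrak k_5+\beta(x+\theta)\,[\mathfrak b,\bullet]+\beta y\,[\mathfrak k_3,\Fc].\label{e:p5}
\end{align}

\begin{remark}[The case $\alpha=0$]
The following picture is not needed for the proofs. Run the growth from a single leaf, and let every insertion into the root edge start a new bush. A bush with $m$ leaves has weight $m$ and grows as a Yule tree. So the bush sizes form a Chinese restaurant process with parameter $\theta$. The tree $T_N^{0,\theta}$ therefore consists of conditionally independent Yule trees whose sizes follow the Ewens sampling formula. They are attached along one path in order of appearance, with the oldest farthest from the root.
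\end{remark}

\section{Growth against elimination}\label{S:commute}

For $\Fs\in\FS_j$ put $G^*\Fs:=\sum_{\Fs'\in\FS_{j-1}}\langle G\Fs',\Fs\rangle\,\Fs'$, and define $L^*\Fs$ in the same way. We set $G^*\bullet=L^*\bullet=0$.

\begin{proposition}[Commutation relations]\label{P:commute}
Let $\Fs\in\FS_j$ and $n>j$. On $V_n$ we have
\begin{align}
 D_\Fs A&=AD_\Fs+\one_{\{\Fs=\bullet\}}\,\Id,\label{e:DA}\\
 D_\Fs L&=LD_\Fs+D_{L^*\Fs}+2n\,\one_{\{\Fs=\bullet\}}\,\Id,\label{e:DL}\\
 D_\Fs G&=GD_\Fs+D_{G^*\Fs}+2C_\Fs+(2n-1)\,\one_{\{\Fs=\bullet\}}\,\Id.\label{e:DG}
\end{align}
If $j\ge2$, then also
\begin{equation}\label{e:CG}
 C_\Fs A=AC_\Fs,\qquad C_\Fs G=GC_\Fs+C_{G^*\Fs}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\Ft\in\FS_n$. Each left hand side, applied to $\Ft$, is a sum over pairs $(e,S)$, where $e$ is an edge of $\Ft$ and $S$ is a clade of $\Ft^e$ with shape $\Fs$. Let $z$ be the new leaf.

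\emph{The operator $A$.} As $j<n$, the clade $S$ is either $\{z\}$ or a proper clade of $\Ft$. Removing $z$ gives back $\Ft$. Removing or contracting a proper clade of $\Ft$ commutes with attaching a leaf to the root edge. This proves \eqref{e:DA} and the first relation in \eqref{e:CG}.

\emph{The operator $L$.} Here $e$ ends in a leaf $l$, and $\{l,z\}$ is a cherry of $\Ft^e$. There are three cases.
\begin{itemize}
\item If $S$ contains neither $l$ nor $z$, it is a clade of $\Ft$ and $l$ is any leaf of $\Ft\setminus S$. These pairs contribute $LD_\Fs\Ft$.
\item If $S$ contains both, then $S':=S\setminus\{z\}$ is a clade of $\Ft$ and $\Ft^e\setminus S=\Ft\setminus S'$. For a given $S'$ of shape $\Fs'$ there are $\langle L\Fs',\Fs\rangle$ choices of $l$. These pairs contribute $D_{L^*\Fs}\Ft$.
\item Otherwise $S=\{l\}$ or $S=\{z\}$. This requires $\Fs=\bullet$ and contributes $2n\,\Ft$.
\end{itemize}
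This proves \eqref{e:DL}.

\emph{The operator $G$.} Again there are three cases.
\begin{itemize}
\item If $S=\{z\}$, then $\Fs=\bullet$, and removal gives $\Ft$ for each of the $2n-1$ edges.
\item If $z\in S\ne\{z\}$, then $S':=S\setminus\{z\}$ is a clade of $\Ft$ and $e$ belongs to the subtree of $S'$. For a given $S'$ of shape $\Fs'$ there are $\langle G\Fs',\Fs\rangle$ choices of $e$. Since $\Ft^e\setminus S=\Ft\setminus S'$ and $\Ft^e/S=\Ft/S'$, these pairs contribute $D_{G^*\Fs}\Ft$ and $C_{G^*\Fs}\Ft$, respectively.
\item If $z\notin S$, then $S$ is a clade of $\Ft$, and $e$ is the stem of $S$ or lies outside the subtree of $S$. In other words, $e$ is an edge of $\Ft/S$.
\end{itemize}
In the last case $\Ft^e/S=(\Ft/S)^e$, which gives $GC_\Fs\Ft$ and proves \eqref{e:CG}. For removal, consider the three edges of $\Ft$ at the branch point where the stem of $S$ is attached. In $\Ft\setminus S$ they are replaced by a single edge $f$, while all other edges of $\Ft/S$ correspond bijectively to the other edges of $\Ft\setminus S$. For each of these three edges, $\Ft^e\setminus S=(\Ft\setminus S)^f=\Ft/S$. The sum over $e$ is thus $G(\Ft\setminus S)+2\,\Ft/S$, and \eqref{e:DG} follows.
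\end{proof}

We combine these relations according to \eqref{e:U}. For $\Fs=\bullet$, using $C_\bullet=n\,\Id$, we get on $V_n$, $n\ge2$,
\begin{equation}\label{e:DU1}
 D_\bullet U=UD_\bullet+(2n-2\alpha+\theta)\,\Id.
\end{equation}
For $\Fs\in\FS_j$ with $2\le j<n$ we get on $V_n$
\begin{equation}\label{e:DU}
 D_\Fs U=UD_\Fs+\alpha D_{G^*\Fs}+(1-2\alpha)D_{L^*\Fs}+2\alpha\,C_\Fs.
\end{equation}
If $\alpha=\frac12$, then $L$ does not occur in $U$, and for such $\Fs$ we also have
\begin{equation}\label{e:CU}
 C_\Fs U=UC_\Fs+\tfrac12C_{G^*\Fs}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:ford}]
We use Lemma~\ref{L:criterion}. In each of the following inductions on $n$, a claim about a vector in $V_k$ with $k\le3$ holds by \eqref{e:small}. So we only consider $k\ge4$, and then the required relations and $Z_np_{n+1}=Up_n$ are available.

\emph{Step 1: sampling consistency.} If $D_\bullet p_n\in\R p_{n-1}$, then \eqref{e:growth} and \eqref{e:DU1} give
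\[
 Z_nD_\bullet p_{n+1}=UD_\bullet p_n+(2n-2\alpha+\theta)p_n\in\R p_n.
\]

\emph{Step 2: contraction for $\alpha=\frac12$.} We claim that
\begin{equation}\label{e:claimC}
 C_\Fs p_n\in\R p_{n-j+1}\qquad\text{for all }j<n,\ \Fs\in\FS_j.
\end{equation}
This is clear for $j=1$. Assume it for $n$, and let $j\ge2$ with $n-j+2\ge4$. By \eqref{e:CU},
\[
 Z_nC_\Fs p_{n+1}=UC_\Fs p_n+\tfrac12C_{G^*\Fs}p_n.
\]
The first term lies in $\R\,Up_{n-j+1}\subseteq\R p_{n-j+2}$. So does the second, because $G^*\Fs\in V_{j-1}$.

\emph{Step 3: strong group elimination.} Let $\alpha\in\{0,\frac12\}$. We claim that
\[
 D_\Fs p_n\in\R p_{n-j}\qquad\text{for all }j<n,\ \Fs\in\FS_j.
\]
For $j=1$ this is Step~1. Assume the claim for $n$, and let $j\ge2$ with $k:=n+1-j\ge4$. By \eqref{e:DU},
\[
 Z_nD_\Fs p_{n+1}=UD_\Fs p_n+\alpha D_{G^*\Fs}p_n+(1-2\alpha)D_{L^*\Fs}p_n+2\alpha\,C_\Fs p_n.
\]
The first three terms lie in $\R p_k$ by the induction hypothesis and \eqref{e:growth}. The last term vanishes if $\alpha=0$, and it lies in $\R p_k$ by \eqref{e:claimC} if $\alpha=\frac12$. This proves the claim. For $\alpha=1$ it suffices to note that removing a clade from a comb leaves a comb.

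\emph{Step 4: the converse.} Let $0<\alpha<1$ and suppose that group elimination holds. The cherry is the only shape with two leaves, so $D_\Fc p_6\in\R p_4$. By \eqref{e:DU},
\[
 Z_5D_\Fc p_6=UD_\Fc p_5+(1-\alpha)D_\bullet p_5+2\alpha\,C_\Fc p_5.
\]
Since $D_\Fc p_5\in V_3$, the first two terms on the right lie in $\R p_4$. Hence $C_\Fc p_5\in\R p_4$. Now
\[
 C_\Fc\mathfrak k_5=\mathfrak k_4,\qquad C_\Fc[\mathfrak b,\bullet]=2\,\mathfrak k_4,\qquad C_\Fc[\mathfrak k_3,\Fc]=\mathfrak k_4+\mathfrak b.
\]
By \eqref{e:p5} and the identity $2(x+\theta)+y=5x$, this gives
\[
 Z_3Z_4\,C_\Fc p_5=x(2+\theta+5\beta)\,\mathfrak k_4+\beta y\,\mathfrak b.
\]
As $x,\beta>0$, this vector is proportional to \eqref{e:p4} if and only if $2+\theta+5\beta=y$. That equation reads $7-5\alpha=6-3\alpha$, so $\alpha=\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:continuum}]
Every shape can be grown by insertions into external edges, and these have positive weight. This gives full support. Claim (ii) is \eqref{e:p4}. The probability in (ii) is strictly decreasing in $\theta$, so two members with the same $\alpha$ are distinct. The members $(0,\theta)$ and $(\frac12,\theta')$ have the same law for $N=4$ only if $\theta=1+2\theta'$. In that case \eqref{e:p4} and \eqref{e:p5} show that the ratio $\langle p_5,\mathfrak k_5\rangle/\langle p_4,\mathfrak k_4\rangle$ equals $\frac{3+2\theta'}{5+2\theta'}$ for the first and $\frac{4+2\theta'}{6+2\theta'}$ for the second. This proves (i). Finally, the transition probabilities of the growth rule are continuous in $\theta$, and $\theta/Z_n\to1$ as $\theta\to\infty$, which proves (iii).
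\end{proof}

\section{Markov branching models}\label{S:MB}

Throughout this section, $(T_N)_{N\ge1}$ satisfies \eqref{e:MB} and group elimination for groups of one and two leaves. We show that the model is determined by a single number $a$, and that the trees with at most eight leaves allow only three values of $a$.

We first recall the representation of sampling consistent splitting rules (compare \cite{HMPW2008,McCullaghPitmanWinkel}). An additional leaf either branches off the root edge or joins one of the two subtrees. Therefore
\[
 q(i,j)=q(i+j,1)\,q(i,j)+q(i+1,j)+q(i,j+1).
\]
For $n\ge2$ we have $q(n,1)\le\frac1{n+1}$, so we may define $\lambda_2:=2$ and $\lambda_{n+1}:=\lambda_n/(1-q(n,1))$. The numbers $\nu(i,j):=\lambda_{i+j}q(i,j)\ge0$ satisfy
\[
 \nu(i,j)=\nu(i+1,j)+\nu(i,j+1),\qquad \lambda_{n+1}=\lambda_n+\nu(n,1).
\]
By Hausdorff's moment theorem there is a probability measure $\mu$ on $[0,1]$, symmetric about $\frac12$, such that for $i\ge j$,
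\begin{equation}\label{e:nu}
 \nu(i,j)=\int\big(\xi(1-\xi)\big)^{j-1}\big(\xi^{i-j}+(1-\xi)^{i-j}\big)\,\mu(\mathrm d\xi).
\end{equation}
Put $M_r:=\int(\xi(1-\xi))^r\mu(\mathrm d\xi)$ and $(a,b,c):=(M_1,M_2,M_3)$. Then $0\le a\le\frac14$. By \eqref{e:nu}, $\nu(i,j)$ is a linear combination of the $M_r$ with $2r+2\le i+j$. In particular $\nu(1,1)=2$, $\nu(2,1)=1$, and
\[
\begin{array}{lll}
 \nu(3,1)=1-2a,&\nu(2,2)=2a,&\\
 \nu(4,1)=1-3a,&\nu(3,2)=a,&\\
 \nu(5,1)=1-4a+2b,&\nu(4,2)=a-2b,&\nu(3,3)=2b,\\
 \nu(6,1)=1-5a+5b,&\nu(5,2)=a-3b,&\nu(4,3)=b,\\
 \nu(7,1)=1-6a+9b-2c,&\nu(6,2)=a-4b+2c,&\nu(5,3)=b-2c,
\end{array}
\]
and $\nu(4,4)=2c$. Consequently
\[
 \lambda_3=3,\quad\lambda_4=4-2a,\quad\lambda_5=5-5a,\quad\lambda_6=6-9a+2b,\quad\lambda_7=7-14a+7b.
\]
If $a=0$, then $q(i,j)=0$ for all $i,j\ge2$ and the model is the comb. From now on let $a>0$, so that all $\nu(i,j)$ are positive.

Let $u_k$ be the probability that $\{k+1,k+2\}$ is a clade of $T_{k+2}$. Then $u_1=\frac13$, and $u_k>0$ because every tree has a cherry. This clade either branches off the root edge of $T_{k+2}|_{[k]}$ or lies in one of its two subtrees. For $i+j=k$, group elimination and \eqref{e:MB} thus give
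\[
 u_k\,q(i,j)=q(k,2)\,q(i,j)+q(i+2,j)\,u_i+q(i,j+2)\,u_j.
\]
Define $g_k$ for $k\ge2$ by
\begin{equation}\label{e:g}
 \lambda_{k+2}u_k=\nu(k,2)+\lambda_kg_k.
\end{equation}
The previous relation then becomes
\begin{equation}\tag{$E_{i,j}$}
 \nu(i,j)\,g_{i+j}=\nu(i+2,j)\,u_i+\nu(i,j+2)\,u_j.
\end{equation}

\begin{lemma}[One parameter]\label{L:one}
The model is determined by $a$.
\end{lemma}

\begin{proof}
Let $r\ge2$ and suppose that $M_1,\dots,M_{r-1}$ are known. They determine the laws of $T_N$ for $N\le2r+1$, hence $u_{r-1},u_r,u_{r+1}$, as well as $\nu(r,r)$ and $\nu(r+1,r-1)$. By \eqref{e:nu},
\begin{gather*}
 \nu(r+2,r)=M_{r-1}-2M_r,\qquad \nu(r+1,r+1)=2M_r,\\
 \nu(r+3,r-1)=M_{r-2}-4M_{r-1}+2M_r.
\end{gather*}
So $(E_{r,r})$ expresses $g_{2r}$ as a strictly decreasing function of $M_r$, and $(E_{r+1,r-1})$ expresses it as a strictly increasing one. This determines $M_r$. By induction all $\nu(i,j)$, and hence all $q(i,j)$, are determined by $a$.
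\end{proof}

\begin{lemma}[Seven leaves]\label{L:seven}
We have $a=\frac18$, or $a=\frac15$, or $\psi(a)=0$, where
\[
 \psi(X):=1-8X+15X^2-10X^3.
\]
\end{lemma}

\begin{proof}
Equations $(E_{1,1})$, $(E_{2,1})$ and \eqref{e:g} give
\begin{equation}\label{e:u23}
 u_2=\frac{1+a}{3(2-a)},\qquad u_3=\frac{1+2a-5a^2}{5(1-a)(2-a)}.
\end{equation}
Equations $(E_{2,2})$ and $(E_{3,1})$ read
\[
 g_4=\Big(1-\frac{2b}a\Big)u_2,\qquad(1-2a)g_4=(1-4a+2b)u_3+\frac{2b}3.
\]
Solving for $b$, and then using \eqref{e:g}, we obtain
\begin{equation}\label{e:bu4}
 b=\frac{a(1-2a+17a^2-25a^3)}{(1+2a)(5-7a)},\qquad
 u_4=\frac{(2+5a)(3+7a-48a^2+50a^3)}{15(1-a)(2-a)(3+2a-10a^2)}.
\end{equation}
All denominators are positive for $0<a\le\frac14$. Next, $(E_{3,2})$ and $(E_{4,1})$ read
\begin{equation}\label{e:g5}
 ag_5=(a-3b)u_3+bu_2,\qquad(1-3a)g_5=(1-5a+5b)u_4+\frac b3.
\end{equation}
Take $g_5$ from the first equation and insert \eqref{e:u23} and \eqref{e:bu4}. The left hand side minus the right hand side of the second equation then equals
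\[
 \frac{(1-2a)(1-5a)(1-8a)\,\psi(a)}{5(1-a)(2-a)(5-7a)(3+2a-10a^2)}.
\]
This must vanish, and $a\le\frac14$.
\end{proof}

The polynomial $\psi$ has a root near $0.1766$, which we have to exclude.

\begin{lemma}[Eight leaves]\label{L:eight}
We have $\psi(a)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\psi(a)=0$. The cubic $\psi$ is primitive and has no rational root, so it is irreducible. By Gauss's lemma, every integer polynomial which vanishes at $a$ is a multiple of $\psi$ in $\mathbb Z[X]$. Since $\psi(10)\equiv0\pmod{23}$, every such polynomial vanishes at $10$ modulo $23$. We may therefore reduce all rational identities in $a$ modulo $23$, with $a\equiv10$, as long as the denominators reduce to nonzero values. This is the case in all the following steps.

From \eqref{e:u23}, \eqref{e:bu4}, \eqref{e:g5} and \eqref{e:g} we get
\[
 b\equiv2,\quad g_5\equiv16,\quad\lambda_5\equiv1,\quad\lambda_7\equiv19,\quad(u_1,\dots,u_5)\equiv(8,12,11,7,18).
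\]
Equations $(E_{3,3})$, $(E_{4,2})$ and $(E_{5,1})$ are linear in $(g_6,c)$, and they reduce to
\begin{align*}
 4g_6&\equiv22(2-2c),\\
 6g_6&\equiv7(2+2c)+24c,\\
 11g_6&\equiv18(5-2c)+8(2-2c).
\end{align*}
The first two have nonzero determinant modulo $23$, and they give $c\equiv12$ and $g_6\equiv17$. The third then states that $3\equiv11\pmod{23}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MB}]
The three classical models are Markov branching elimination families. The probability that $T_4$ is balanced is $3q(2,2)=3a/(2-a)$. By Corollary~\ref{C:continuum}(ii), the uniform tree therefore has $a=\frac18$ and the Yule tree has $a=\frac15$. The case $a=0$ is the comb. By Lemmas~\ref{L:seven} and~\ref{L:eight} no other value of $a$ occurs, and by Lemma~\ref{L:one} each positive value belongs to only one model.
\end{proof}

\section{The tree near its root}\label{S:root}

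If we eliminate a group which contains almost all leaves, only a neighbourhood of the root remains. An elimination family can thus be read off from the structure near its root. We show that in the Ford models this structure is asymptotically independent of every fixed sample. In this section $\alpha\in\{0,\frac12\}$ and $\theta>0$.

For $\Ft\in\FS_k$ and $n>2k$, let $B_{n,\Ft}\subseteq\FS_n$ be the set of shapes which have a clade of $n-k$ leaves whose removal leaves $\Ft$. As $n-k>n/2$, a shape has at most one clade of this size. By Lemma~\ref{L:criterion}(i), the shape laws $(\tilde p_n)$ of any elimination family satisfy
\begin{equation}\label{e:germ}
 \tilde p_n(B_{n,\Ft})=\tilde p_k(\Ft)\sum_{\Ft'\in\FS_k}\tilde p_n(B_{n,\Ft'}).
\end{equation}
Let $(\tau_n)_{n\ge3}$ be the growth process of shapes from Section~\ref{S:intro}, with natural filtration $(\CF_n)$. Thus $\tau_n$ has law $p_n$.

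\begin{lemma}[Loss of memory at the root]\label{L:mixing}
There are numbers $\pi(\Ft)\ge0$, with $\sum_{\Ft\in\FS_k}\pi(\Ft)>0$ for each $k\ge1$, such that for every shape $\Ft$ and every integrable $\CF_\infty$-measurable $X$,
\[
 \E\big[X\,\one_{\{\tau_n\in B_{n,\Ft}\}}\big]\underset{n\to\infty}{\longrightarrow}\pi(\Ft)\,\E[X].
\]
\end{lemma}

\begin{proof}
Consider shapes $\sigma$ with $k\ge0$ ordinary leaves and one marked leaf. For $n>2k$ let $B_{n,\sigma}$ be the set of shapes which have a clade of $n-k$ leaves whose contraction to a marked leaf gives $\sigma$. Give the root edge of $\sigma$ weight $\theta$, the edges at ordinary leaves weight $1-\alpha$, and all other edges weight $\alpha$. Let $w(\sigma',\sigma)$ be the total weight of the edges of $\sigma'$ at which the insertion of an ordinary leaf gives $\sigma$.

Let $k\ge1$. A clade of $\tau_{n+1}$ with $n+1-k$ leaves arises in one of two ways. If it contains the new leaf, it comes from a clade of $\tau_n$ with $n-k$ leaves and an insertion into the subtree of that clade. The edges outside this subtree have total weight $k+\theta-\alpha$. If it does not contain the new leaf, it is a clade of $\tau_n$ with $n-(k-1)$ leaves, and the insertion took place in its stem or outside its subtree.

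Fix $m\ge3$ and put $h_n(\sigma):=\PP(\tau_n\in B_{n,\sigma}\mid\CF_m)$. For $n>\max\{2k,m\}$ we obtain
\[
 h_{n+1}(\sigma)=\Big(1-\frac{k+\theta-\alpha}{Z_n}\Big)h_n(\sigma)+\frac1{Z_n}\sum_{\sigma'}w(\sigma',\sigma)\,h_n(\sigma').
\]
For $k=0$ we have $h_n\equiv1$. Since $Z_n\to\infty$ and $\sum_n1/Z_n=\infty$, induction on $k$ shows that $h_n(\sigma)$ converges to the deterministic number $h(\sigma)$ given by
\[
 h(\sigma)=\frac1{k+\theta-\alpha}\sum_{\sigma'}w(\sigma',\sigma)\,h(\sigma'),
\]
with $h=1$ for $k=0$. As $\theta>0$, the limit is positive for the $\sigma$ obtained by $k$ insertions into the root edge.

Let $\pi(\Ft)$ be the sum of $h(\sigma)$ over those $\sigma$ which give $\Ft$ when the marked leaf is removed. The claim follows for $\CF_m$-measurable $X$ by dominated convergence, and for general $X$ by approximation in $L^1$.
\end{proof}

For $\Fs\in\FS_m$ and a shape $\Ft$ with at least $m$ leaves, let $\Phi^\Fs(\Ft)$ be the fraction of $m$-element sets of leaves which span the shape $\Fs$. This is a rooted version of the sample shape polynomials of \cite{LoehrMytnikWinter,NussbaumerWinter}.

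\begin{lemma}[Convergence of sample shapes]\label{L:shapes}
For every $\Fs\in\FS_m$, the sequence $\Phi^\Fs(\tau_n)$ converges in $L^1$ to a random variable with mean $p_m(\Fs)$.
\end{lemma}

\begin{proof}
By \eqref{e:small} we may assume $m\ge4$. Let $n\ge m$ and $r:=n+1-m$. Iterating \eqref{e:DU1} shows that $D_\bullet^rU-UD_\bullet^r$ is a multiple of $D_\bullet^{r-1}$ on $V_n$. For $\Ft\in\FS_n$, the vectors $D_\bullet^rU\Ft$ and $UD_\bullet^r\Ft$ are nonnegative, with total masses $Z_n(n+1)!/m!$ and $Z_{m-1}n!/(m-1)!$. After normalisation, the coefficient of $\Fs$ in $D_\bullet^rU\tau_n$ is $\E[\Phi^\Fs(\tau_{n+1})\mid\CF_n]$, and that in $D_\bullet^{r-1}\tau_n$ is $\Phi^\Fs(\tau_n)$. Hence
\[
 \big|\E[\Phi^\Fs(\tau_{n+1})\mid\CF_n]-\Phi^\Fs(\tau_n)\big|\le\frac{mZ_{m-1}}{(n+1)Z_n},
\]
which is summable in $n$. Moreover, $|\Phi^\Fs(\tau_{n+1})-\Phi^\Fs(\tau_n)|\le m/(n+1)$, since this is the fraction of $m$-element sets which contain the new leaf. So $\Phi^\Fs(\tau_n)$ is the sum of an $L^2$-bounded martingale and a uniformly convergent series. Its mean is $p_m(\Fs)$ by sampling consistency.
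\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Let $(\tilde p_n)$ be the shape laws of the given elimination family, and put $f_n:=\tilde p_n/p_n$. This is well defined by Corollary~\ref{C:continuum}(i). Let $(T_n)$ be the coupled sequence of labelled Ford trees; we apply functions of shapes to $T_n$ by forgetting the labels. By exchangeability, $f_n(T_n)$ is the likelihood ratio of the two laws up to time $n$. By absolute continuity it converges in $L^1$, so that
\[
 \varepsilon_m:=\sup_{n\ge m}\E\big|f_n(T_n)-f_m(T_m)\big|\underset{m\to\infty}{\longrightarrow}0.
\]
Fix $\Ft\in\FS_k$. We have $\tilde p_n(B_{n,\Ft})=\E[f_n(T_n)\one_{\{T_n\in B_{n,\Ft}\}}]$, and for $n\ge m$ this differs by at most $\varepsilon_m$ from
\[
 \E\big[f_m(T_m)\one_{\{T_n\in B_{n,\Ft}\}}\big]=\sum_{\Fs\in\FS_m}f_m(\Fs)\,\E\big[\Phi^\Fs(\tau_n)\one_{\{\tau_n\in B_{n,\Ft}\}}\big].
\]
Here we used that, given the shape of $T_n$, the leaves $1,\dots,m$ form a uniform sample. By Lemmas~\ref{L:mixing} and~\ref{L:shapes}, the right hand side converges as $n\to\infty$ to
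\[
 \pi(\Ft)\sum_{\Fs\in\FS_m}f_m(\Fs)\,p_m(\Fs)=\pi(\Ft).
\]
Letting $m\to\infty$ gives $\tilde p_n(B_{n,\Ft})\to\pi(\Ft)$. Passing to the limit in \eqref{e:germ}, we find
\[
 \tilde p_k(\Ft)=\frac{\pi(\Ft)}{\sum_{\Ft'\in\FS_k}\pi(\Ft')}.
\]
The right hand side does not depend on the family $(\tilde p_n)$. By Theorem~\ref{T:ford} the same argument applies to $(p_n)$ itself. Thus $\tilde p_k=p_k$ for all $k$.
\end{proof}

\begin{thebibliography}{HMPW08}

\bibitem[Ald96]{Aldous1996}
D.~Aldous.
Probability distributions on cladograms.
In \emph{Random Discrete Structures}, IMA Vol. Math. Appl.~76, pages 1--18. Springer, 1996.

\bibitem[FRL25]{FerayRiveraLopez}
V.~F\'eray and K.~Rivera-Lopez.
Up-down chains and scaling limits: application to permuton- and graphon-valued diffusions.
arXiv:2512.20338, 2025.

\bibitem[For05]{Ford2005}
D.~J. Ford.
Probabilities on cladograms: introduction to the alpha model.
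arXiv:math/0511246, 2005.

\bibitem[Ful09]{Fulman2009}
J.~Fulman.
Commutation relations and Markov chains.
\emph{Probab. Theory Related Fields}, 144:99--136, 2009.

\bibitem[HMPW08]{HMPW2008}
B.~Haas, G.~Miermont, J.~Pitman, and M.~Winkel.
Continuum tree asymptotics of discrete fragmentations and applications to phylogenetic models.
\emph{Ann. Probab.}, 36:1790--1837, 2008.

\bibitem[LMW20]{LoehrMytnikWinter}
W.~L\"ohr, L.~Mytnik, and A.~Winter.
The Aldous chain on cladograms in the diffusion limit.
\emph{Ann. Probab.}, 48:2565--2590, 2020.

\bibitem[MPW08]{McCullaghPitmanWinkel}
P.~McCullagh, J.~Pitman, and M.~Winkel.
Gibbs fragmentation trees.
\emph{Bernoulli}, 14:988--1002, 2008.

\bibitem[NW20]{NussbaumerWinter}
J.~Nussbaumer and A.~Winter.
The algebraic $\alpha$-Ford tree under evolution.
arXiv:2006.09316, 2020.

\bibitem[PW09]{PitmanWinkel2009}
J.~Pitman and M.~Winkel.
Regenerative tree growth: binary self-similar continuum random trees and Poisson--Dirichlet compositions.
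\emph{Ann. Probab.}, 37:1999--2041, 2009.

\bibitem[Ste16]{Steel2016}
M.~Steel.
\emph{Phylogeny: Discrete and Random Processes in Evolution}.
SIAM, 2016.

\bibitem[ZTW15]{ZhuThanWu2015}
S.~Zhu, C.~Than, and T.~Wu.
Clades and clans: a comparison study of two evolutionary models.
\emph{J. Math. Biol.}, 71:99--124, 2015.

\end{thebibliography}

\end{document}
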